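\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Yukawa Hopping among Random Points: Exact Spectral Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral tail, prefactor included, of the Euclidean random matrix with a Yukawa kernel in every dimension. For $d=1$ we prove the instanton estimate of Zee and Affleck and supply its missing prefactor. For $d=2$, with the divergent diagonal subtracted, the tail is a pure exponential to which clusters of every size contribute. We obtain its amplitude as an explicit series, at any density and in any constant magnetic field. For $d\ge3$ the tail is a power law.
\end{abstract}
\maketitle

\section{Introduction}

Scatter $N$ points $x_i$ independently and uniformly over a cube of volume $V$ in $d$ dimensions, and let a particle hop among them with the Hamiltonian
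\begin{equation}
H_{ij}=f(x_i-x_j),\qquad f(x)=-\int\frac{d^dk}{(2\pi)^d}\,\frac{e^{ikx}}{k^2+m^2}. \label{ham}
\end{equation}
Let $\cN(E)$ be the mean number of eigenvalues below $E$ per unit volume, for $V\to\infty$ at fixed $\rho=N/V$. Our subject is the behavior of $\cN(E)$ at large negative $E$.

Matrices of this kind were named Euclidean random matrices by M\'ezard, Parisi and Zee \cite{MPZ}. Rigorous results on their limiting spectra are given in Ref.~\onlinecite{Bor}, and their applications are reviewed in Ref.~\onlinecite{GS}. Zee and Affleck \cite{ZA} studied the tail for (\ref{ham}) by means of an instanton in a replica field theory. For $d=1$ they obtained the exponent, and fitted the prefactor to numerical data. For $d>1$ they found that the instanton disagrees with a simple estimate based on clusters of points, and they left the conflict open.

More is known about the related problem of a Schr\"odinger operator with attractive Poisson impurities. The leading term of $\log\cN$ is classical for bounded impurities \cite{PF}. It was obtained for singular ones by Klopp and Pastur \cite{KP}, and Nakagawa \cite{Nak} has recently treated Gibbs distributed impurities. For $\delta$-function impurities on a line there is the exact equation of Frisch and Lloyd \cite{FL,Hal,Kot,LGP}. For point interactions in three dimensions, Kaminaga, Mine and Nakano \cite{KMN} proved a power law tail, with its constant, produced by close pairs.

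Here we find $\cN(E)$ itself, with a relative error tending to zero, in every dimension and without replicas. The principal result is for $d=2$, where we know of no earlier proof even of the exponent. In that dimension neither pairs nor very large clusters dominate, and all sizes have to be summed. We state the results in Sec.~\ref{sec:res}, derive them in order of increasing dimension, and add a magnetic field at the end.

\section{Review of Earlier Estimates and Statement of Results}\label{sec:res}

With $\Omega=|E|m^2/\rho$, the instanton of Ref.~\onlinecite{ZA} is a saddle point of
\begin{equation}
|E|m^{2-d}\int d^dy\left[|\nabla\varphi|^2+\varphi^2-\Omega^{-1}\big(e^{\varphi^2}-1\big)\right]. \label{action}
\end{equation}
For $d=1$ and $\Omega>1$ its action is
\begin{equation}
S=4m|E|\int_0^{q_0}dq\,\sqrt{q^2-\Omega^{-1}(e^{q^2}-1)}, \label{S}
\end{equation}
where $q_0$ is the positive zero of the integrand. The cluster estimate instead puts $k=|E/f(0)|$ points close together, at a cost of about $e^{-k\log k}$.

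For $d\ge2$ the number $f(0)$ is infinite, and Zee and Affleck suspected that this lies behind the conflict. With a cutoff in place, $f(0)$ only shifts the whole spectrum, and $H-f(0)$ has a finite limit as the cutoff is removed. For $d\ge2$ we study this limit, that is, we set $H_{ii}=0$. We do not treat the different problem in which $E\to-\infty$ at a fixed cutoff.

We will prove three statements, in which $\sim$ means that the ratio tends to one.

(A) Let $d=1$ and fix $\delta>0$. As $u\equiv m|E|\to\infty$,
\begin{equation}
\cN(E)\sim\frac m\pi\sqrt{1-\frac1\Omega}\;e^{-S}, \label{res1}
\end{equation}
uniformly for $1+\delta\le\Omega\le u^{5/2}$. This range contains the high density limit, with $\Omega$ fixed, and the far tail at fixed $\rho$ and $m$, where $\Omega\propto u$.

(B) Let $d=2$ and $\ell=2e^{-\gamma}/m$, with $\gamma$ Euler's constant. For every fixed $\rho$ and $m$, as $E\to-\infty$,
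\begin{equation}
\cN(E)\sim\rho\,\Phi(\pi\rho\ell^2)\,e^{-4\pi|E|},\qquad
\Phi(x)=\sum_{k=2}^\infty\frac{x^{k-1}}{k!\,(k-1)!}\left[\frac{\Gamma(1/k)}{\Gamma(1-1/k)}\right]^k. \label{res2}
\end{equation}
The series converges for all $x$. Its $k$th term comes from clusters of $k$ points.

(C) Let $d\ge3$ and let $\omega_d$ be the volume of the unit ball. For fixed $\rho$ and $m$, as $E\to-\infty$,
\begin{equation}
\cN(E)\sim\tfrac12\rho^2\omega_d\,\big[d(d-2)\omega_d|E|\big]^{-d/(d-2)}. \label{res3}
\end{equation}

In (B) and (C) our bounds apply to both the upper and the lower limit as $V\to\infty$, so either may be taken as the definition of $\cN$.

Two elementary facts will be used repeatedly. The norm of a Hermitian matrix is at most its largest absolute row sum. Also, by interlacing, deleting a point lowers the number of eigenvalues beyond a given level by zero or one. The second fact lets us replace the $N$ points by a Poisson process $X$ of density $\rho$, since the mean count then changes by $O(\sqrt V)$. Averages over $X$ are written $\langle\cdots\rangle$.

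\section{The Prefactor in One Dimension}

Measure lengths in units of $1/m$, so that $|E|=u$ and the density is $\nu=u/\Omega$. Since $-f$ is the Green's function of $1-d^2/dx^2$, the Birman--Schwinger principle says that $H$ has as many eigenvalues below $-u$ as
\begin{equation}
-\frac{d^2}{dx^2}-\frac1u\sum_i\delta(x-x_i) \label{delta}
\end{equation}
has below $-1$. Thus (A) also gives the far tail for $\delta$-function impurities of fixed strength and density, which corresponds to $\Omega\propto u^2$.

We first recall the equation of Frisch and Lloyd \cite{FL}. Let $\phi$ be a real solution of the eigenvalue equation of (\ref{delta}) at energy $-1$. Its zeros form a renewal process, and by Sturm's theorem their density is $\cN$. The variable $z=-\phi'/\phi$ obeys $z'=z^2-1$ between points, jumps by $1/u$ at each point, and passes from $+\infty$ to $-\infty$ at each zero. The length spent in $|z|>z_1$ is $O(1/z_1)$ per zero. Hence the mean occupation measures of $z$ over long intervals have a limit point $p$ which is a probability measure. Averaging the increment of a smooth function of $z$ whose derivative has compact support gives, in the sense of distributions,
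\begin{equation}
(z^2-1)p(z)+\nu\int_{z-1/u}^zp(dz')=\cN .
\end{equation}
Define
\begin{equation}
P(w)=\frac1\Omega\int_0^1e^{wt}dt,\qquad Q(w)=1-P(w).
\end{equation}
The transform $\hat p(y)=\int e^{iuyz}p(dz)$ satisfies $-\hat p''-u^2Q(iy)\hat p=2\pi u\cN\delta(y)$. For $y>0$ we therefore have $\hat p(y)=F(iy)$ with $F$ entire. Since $\hat p(-y)$ is the complex conjugate of $\hat p(y)$, the jump of $\hat p'$ at the origin gives
\begin{equation}
F''=u^2QF,\qquad \cN=\frac1{\pi u}\,\frac{\im(\bar FF')}{|F(0)|^2}. \label{flux}
\end{equation}
The current $\im(\bar FF')$ is constant along the real axis, and (\ref{flux}) does not depend on the normalization of $F$. On the positive imaginary axis $F$ and $F''$ are bounded, and hence so is $F'$.

Treating this equation by the WKB method is an old idea \cite{FL,LGP}. There is a real turning point at $w_0=q_0^2$, and if we put
\begin{equation}
\zeta(w)=\int_0^w\sqrt{Q(w')}\,dw',\qquad \zeta_0=\zeta(w_0),
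\end{equation}
then $S=2u\zeta_0$. Assuming an outgoing wave beyond $w_0$ would give (\ref{res1}) formally. This assumption needs proof, because the boundary condition is imposed at $i\infty$ and there are infinitely many complex turning points. We will construct a path from $i\infty$ to $w_0$ along which the approximation can be controlled.

Write $w=x+iy$ and $L=\log u$. Constants $c,C$ in this section depend only on $\delta$. From $e^{w_0}=1+\Omega w_0$ we have $c\le w_0\le CL$. In the half plane $x\le w_0$, the function $P$ and all its derivatives have modulus at most one, so we may take $|\arg\sqrt Q|\le\pi/4$. Since $\frac12\le P'(w_0)\le1$, in this half plane
\begin{equation}
\tfrac14|w-w_0|\le|Q|\le|w-w_0|\qquad\text{for }|w-w_0|\le\tfrac12. \label{near}
\end{equation}
For $x\le w_0$, $y\ge\frac13$ and $1\le j\le4$ we also have
\begin{equation}
|Q|\ge\frac c{L^2},\qquad |Q^{(j)}|\le CLh,\qquad h\equiv\frac{e^{x-w_0}}y+\frac1{y^2}. \label{far}
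\end{equation}
The second bound follows from two integrations by parts. For the first, use $|P|\le1/\Omega$ if $x\le0$, and otherwise
\[
|P(w)|^2=P(x)^2\,\frac{x^2+x^2\sin^2(y/2)/\sinh^2(x/2)}{x^2+y^2}\le\frac{x^2+4\sin^2(y/2)}{x^2+y^2}.
\]

The Taylor coefficients of $1-\sqrt{1-P}$ in $P$ are positive, and the first is $\frac12$. Hence $\sqrt Q=1-\int_0^\infty e^{wt}\mu(dt)$, where $\mu$ is a positive measure that is at least $dt/2\Omega$ on $[0,1]$. For $y>0$ this gives
\begin{equation}
\re\zeta(w_0+iy)-\zeta_0=\int e^{w_0t}\,\frac{1-\cos yt}t\,\mu(dt)\ge\frac1{2\Omega}\int_0^y\frac{1-\cos t}t\,dt .
\end{equation}
The last integral is positive and exceeds $\log y$. At fixed $y>0$, the function $\re\zeta$ increases with $x$ from $-\infty$, with slope at most $\sqrt2$. So there is a unique $x(y)<w_0$ at which $\re\zeta=\zeta_0$, and
\begin{equation}
x(y)\le w_0-\frac{\log y}{3\Omega}\qquad(y\ge1). \label{drift}
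\end{equation}
Our path $\mathcal C$ is $w=x(y)+iy$. It starts at $w_0$, and its slope $x'(y)=\tan\arg\sqrt Q$ is at most one in modulus. On it $u\zeta=u\zeta_0+i\tau$, where $\tau$ increases from $0$ to $\infty$ and $d\tau\le2u\,dy$.

In the variable $Z=u\zeta$, the function $W=Q^{1/4}F$ obeys
\begin{equation}
W_{ZZ}=(1+\psi)W,\qquad \psi=\beta_Z+\beta^2,\qquad \beta=\frac{Q'}{4uQ^{3/2}}. \label{LG}
\end{equation}
On the part of $\mathcal C$ with $y\le\frac13$, (\ref{near}) shows that $\tau$ is comparable to $uy^{3/2}$. There $|\beta|\le C/\tau$ and $|\partial_\tau^j\psi|\le C\tau^{-2-j}$ for $j\le2$. On the rest of $\mathcal C$, (\ref{far}) gives $|\beta|\le L^Ch/u$ and $|\partial_\tau^j\psi|\le L^Ch/u^{2+j}$. On that part $\int h^2dy\le C$, while (\ref{drift}) gives $\int h\,dy\le C\Omega$. Fix a large $\tau_1$. Since $L^C\Omega/u^3\to0$, we obtain for all sufficiently large $u$
\begin{equation}
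\sup_{\tau\ge\tau_1}\big(|\beta|+|\psi|+|\psi_\tau|\big)+\int_{\tau_1}^\infty\big(|\beta|^2+|\psi|^2+|\psi_\tau|^2+|\psi_{\tau\tau}|\big)d\tau\le\frac C{\tau_1}. \label{small}
\end{equation}

The integral of $|\psi|$ itself need not be small, so we use the second approximation,
\[
W_\pm=\kappa^{-1/2}\exp\Big(\pm i\int_{\tau_1}^\tau\kappa\,d\tau'\Big),\qquad\kappa=\sqrt{1+\psi}.
\]
Because $\beta_Z$ is a total derivative, (\ref{small}) implies that $\int(\kappa-1)d\tau$ stays $O(1/\tau_1)$. Thus $|W_\pm|$ stays close to one. The functions $W_\pm$ solve (\ref{LG}) exactly once $\psi$ is changed by a term $O(|\psi_{\tau\tau}|+|\psi_\tau|^2)$. Write $(W,W_\tau)=\sum_\pm\alpha_\pm(W_\pm,\partial_\tau W_\pm)$. Variation of constants gives
\begin{equation}
|\partial_\tau\alpha_\pm|\le C\big(|\psi_{\tau\tau}|+|\psi_\tau|^2\big)\big(|\alpha_+|+|\alpha_-|\big). \label{var}
\end{equation}
So $\alpha_\pm$ have limits at infinity, and $F$ and $F'$ are bounded on $\mathcal C$. In terms of $F_\pm=F\pm F'/(u\sqrt Q)$,
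\begin{equation}
2\alpha_\pm W_\pm=Q^{1/4}\Big[F_\pm+O\big(|\beta|+|\psi|+|\psi_\tau|\big)\big(|F_+|+|F_-|\big)\Big]. \label{amp}
\end{equation}

We now show that $\alpha_+(\infty)=0$. For this step hold $u$ and $\Omega$ fixed and let $y\to\infty$. By (\ref{drift}), $x(y)\to-\infty$, and $x'(y)=O(1/y)$ gives $x(y)=O(\log y)$. On the horizontal segment from $x(y)+iy$ to $iy$ we have $|P|\le2/y$. The functions $U_\pm=F\pm F'/u$ satisfy $U_\pm'=\pm u(U_\pm-PF)$. Gronwall's inequality, started at the left end, gives $F=O(e^{u(x-x(y))})$ on the segment. Consequently
\[
U_+(x(y)+iy)=e^{ux(y)}U_+(iy)+u\int_{x(y)}^0e^{u(x(y)-x)}PF\,dx\longrightarrow0,
\]
since $U_+(iy)$ is bounded and the integral is $O(y^{-1}\log y)$. By (\ref{amp}), $\alpha_+(\infty)=0$. Integrating (\ref{var}) back from infinity and using (\ref{small}) and (\ref{amp}), we conclude that
\begin{equation}
|F_+|\le\frac C{\tau_1}\,|F_-|\qquad\text{at }\tau=\tau_1. \label{out}
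\end{equation}

Near the turning point put $w=w_0-\sigma\xi$, with $\sigma^{-3}=u^2P'(w_0)$. As $u\to\infty$ the equation becomes $F_{\xi\xi}=(\xi+o(1))F$, uniformly on bounded sets. Normalize $F$ by $|F|^2+|F_\xi|^2=1$ at $\xi=0$. Along any sequence of parameters, a subsequence then converges to a nonzero solution $F_*$ of Airy's equation. The path $\mathcal C$ tends to the ray $\arg\xi=-\pi/3$, on which (\ref{out}) becomes
\[
|F_*-\xi^{-1/2}F_*'|\le C|\xi|^{-3/2}|F_*+\xi^{-1/2}F_*'|
\]
for large $|\xi|$. For $-\pi/3\le\arg\xi\le0$ one has the differentiable expansions \cite{Olv}
\[
{\rm Bi}(\xi)+i\,{\rm Ai}(\xi)\sim\frac{e^{\frac23\xi^{3/2}}}{\sqrt\pi\,\xi^{1/4}},\qquad
{\rm Ai}(\xi)\sim\frac{e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\xi^{1/4}}.
\]
Both exponentials have modulus one on the ray, so the inequality excludes any admixture of the second solution. Hence $F$ can be normalized to converge to ${\rm Bi}+i\,{\rm Ai}$. The Wronskian of Ai and Bi is $1/\pi$, and therefore
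\begin{equation}
\im(\bar FF')\sim\frac1{\pi\sigma}. \label{cur}
\end{equation}

It remains to go from $\xi=K$, with $K$ large and fixed, to $w=0$ along the real axis. On this interval $Q\ge c\min(1,w_0-w)$, so $\epsilon\equiv\int|\psi|\,dZ\le C(K^{-3/2}+L/u)$. By the Liouville--Green theorem \cite{Olv}, (\ref{LG}) has solutions that agree with $e^{\pm Z}$, as do their first derivatives, up to factors $1+O(\epsilon)$. At $\xi=K$, both $W$ and $-W_Z$ equal $(\pi u\sigma)^{-1/2}e^{u\zeta_0-Z}$ with a relative error $O(K^{-3/2})+o(1)$. This is the solution that grows toward $w=0$, so the relative error remains of that order. Letting $u\to\infty$ and then $K\to\infty$, we get
\begin{equation}
|F(0)|^2\sim\frac{e^{2u\zeta_0}}{\pi u\sigma\sqrt{Q(0)}}.
\end{equation}
Since $Q(0)=1-1/\Omega$, inserting this and (\ref{cur}) into (\ref{flux}) proves (A).

\section{Cluster Analysis in Two Dimensions}\label{sec:two}

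In the plane only the short distance form of the kernel matters. We therefore consider
\begin{equation}
A_{ij}=G(x_i-x_j)\quad(i\ne j),\qquad A_{ii}=0,\qquad G(x)=\log\frac\ell{|x|}+o(1)\quad(x\to0), \label{G}
\end{equation}
where $G$ is real, even, continuous away from the origin, and $O(|x|^{-5})$ at infinity. We will prove (\ref{res2}) for $H=-A/2\pi$ with any such $G$. The Yukawa case is $G=K_0(m|x|)$. We have to count the eigenvalues of $A$ above $\lambda=2\pi|E|$.

A rough argument shows why the plane is special. A cluster of $k$ points of diameter $\varepsilon$ has an eigenvalue $\lambda\simeq(k-1)\log(1/\varepsilon)$. Its probability is of order $\varepsilon^{2(k-1)}\simeq e^{-2\lambda}$, whatever the value of $k$. To turn this into a proof we must control the sum over $k$, and also rule out clusters nested inside other clusters.

Both are achieved by one estimate. Fix a square $\Lambda$ of diameter $R$. We claim that for all $n\ge1$ and all real $\lambda$,
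\begin{equation}
{\rm Vol}\{\text{configurations in }\Lambda^n\text{ with }\|A\|>\lambda\}\le C^ne^{-2\lambda}, \label{key}
\end{equation}
where from now on $C$ is independent of $n$ and $\lambda$.

The case $n=1$ is trivial. For $n=r+1\ge2$, let $a_{jl}=\log(R/|x_j-x_l|)\ge0$ and $a_{jj}=0$. Then $|A_{jl}|\le a_{jl}+C$, so $\|A\|\le\|a\|+Cn$. Call $x_0$ a point at which the row sum of $a$ is largest. Write the others as $x_j=x_0+Re^{-t_j+i\theta_j}$, ordered so that $t_1\ge\dots\ge t_r\ge0$, and put $t_{r+1}=0$. The row sum bound reads
\begin{equation}
\|a\|\le T\equiv\sum_{j=1}^rt_j. \label{row}
\end{equation}
By itself this would give (\ref{key}) with an extra factor $\lambda^{n-2}$, so we need a second bound.

The distance from $x_j$ to the line through $x_0$ and $x_l$ is $|x_j-x_0|\,|\sin(\theta_j-\theta_l)|$. Hence $a_{jl}\le\min(t_j,t_l)-\log|\sin(\theta_j-\theta_l)|$ for $j,l\ge1$, and
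\begin{equation}
\|a\|\le\|M\|+\Theta,\qquad \Theta=\max_{j\ge1}\sum_{l\ne0,j}\log\frac1{|\sin(\theta_j-\theta_l)|}. \label{ang}
\end{equation}
Here $M_{jl}=t_{\max(j,l)}$ for $j\ne l$ and $M_{jj}=0$, with $0\le j,l\le r$.

Let $s_j=t_j-t_{j+1}$. Let $J_j$ be the adjacency matrix of the complete graph on $\{0,\dots,j\}$, and $e_j$ the normalized indicator vector of that set. Then
\[
M=\sum_{j=1}^rs_jJ_j,\qquad T=\sum_{j=1}^rjs_j,\qquad J_j\le j\,e_je_j^{T},
\]
the last as quadratic forms. If $\phi$ is a Perron eigenvector of $M$, it follows that
\[
T-\|M\|\ge\sum_jjs_j\sin^2\angle(\phi,e_j).
\]
Choose $p$ to minimize $\sin\angle(\phi,e_p)$. The sine of the angle between two lines satisfies the triangle inequality, so
\[
4\sin^2\angle(\phi,e_j)\ge\sin^2\angle(e_j,e_p)=\frac{|j-p|}{\max(j,p)+1}\ge\frac{|j-p|}{2\max(j,p)}.
\]
Summing over $j$ we find
\begin{equation}
T-\|M\|\ge\frac18\sum_{j>p}(j-p)s_j+\frac1{8p}\sum_{j<p}j(p-j)s_j
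=\frac18\sum_{j>p}t_j+\frac1{8p}\sum_{1\le j<l\le p}(t_j-t_l).
\end{equation}
For some $q$ with $1\le q\le p$, the last double sum is at least $\frac p2\sum_{j=1}^p|t_j-t_q|$. Thus $T-\|M\|\ge\Delta/16$, where
\[
\Delta=\sum_{j=1}^p|t_j-t_q|+\sum_{j>p}t_j .
\]
The quantity $\Delta$ measures how far the configuration is from a single cluster with a single length scale. Combining (\ref{row}) and (\ref{ang}) with weights $\frac34$ and $\frac14$, we arrive at
\begin{equation}
\|A\|\le T-\frac\Delta{64}+\frac\Theta4+Cn. \label{gain}
\end{equation}

There are at most $n^22^n$ ways to choose which points play the roles of $x_0$, $x_q$ and the set $\{x_1,\dots,x_p\}$. Fix one choice and drop the ordering of the $t_j$. For $j\ne q$ put $y_j=t_j-t_q$ if $j\le p$, and $y_j=t_j$ otherwise, so that $\Delta=\sum|y_j|$. The volume element is $p^{-1}R^{2r}e^{-2T}d^2x_0\,dT\,dy\,d\theta$. Integrating over $x_0$, and over the values of $T$ allowed by (\ref{gain}) and $\|A\|>\lambda$, gives at most
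\begin{equation}
C^ne^{-2\lambda}\int dy\,d\theta\;e^{-\Delta/32+\Theta/2}. \label{int}
\end{equation}
The $y$ integral is at most $64^n$. The $\theta$ integral is at most $C^n$, because $e^{\Theta/2}\le\sum_j\prod_{l\ne0,j}|\sin(\theta_j-\theta_l)|^{-1/2}$. This proves (\ref{key}).

The same calculation identifies the configurations that matter. Call a configuration $K$-regular with cluster $I$, where $I$ is a set of $k\ge2$ of the points, if two conditions hold: all ratios of distances within $I$ are at most $K$, and every pair not contained in $I$ is at distance at least $1/K$. If $\Delta+\Theta\le K'$, the configuration is $K$-regular with $I=\{x_0,\dots,x_p\}$, for some $K$ depending only on $K'$ and $R$. The region $\Delta+\Theta>K'$ is a tail of the convergent integral (\ref{int}). So at fixed $n$, the configurations with $\|A\|>\lambda$ that are not $K$-regular have volume at most $\epsilon_Ke^{-2\lambda}$, where $\epsilon_K\to0$ as $K\to\infty$.

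Now fix $n$ and $K$, and consider a $K$-regular configuration with $\|A\|>\lambda\to\infty$. The diameter $\varepsilon$ of its cluster tends to zero, so the cluster is unique. We have $A=J_I\log(1/\varepsilon)+O(1)$, with $J_I$ the adjacency matrix of the complete graph on $I$. The only positive eigenvalue of $J_I$ is $k-1$; it is simple, and its eigenvector is constant on $I$. Hence all eigenvalues of $A$ but one are bounded above. By first order perturbation theory the remaining one is
\begin{equation}
\frac2k\sum_{\{j,l\}\subset I}\log\frac\ell{|x_j-x_l|}+o(1),
\end{equation}
uniformly over these configurations. Write the cluster points as $x+\ell e^{-\lambda/(k-1)}\xi_j$, with $j=1,\dots,k$ and $\xi_1=0$. The Jacobian is $\ell^{2k-2}e^{-2\lambda}$, and the eigenvalue becomes
\[
\lambda-\tfrac12\log\Pi(\xi)+o(1),\qquad\Pi(\xi)=\prod_{j<l}|\xi_j-\xi_l|^{4/k}.
\]
The function $\Pi$ is homogeneous of degree $2k-2$, which is the number of real variables. So ${\rm Vol}\{\Pi<s\}=v_ks$ for a constant $v_k$.

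Let $n_\Lambda(\lambda)$ be the number of eigenvalues above $\lambda$ of the matrix formed from the points in $\Lambda$. For later use we lower the threshold by a function $D$, continuous on the closure of $\Lambda^n$ and symmetric in the points. Letting $\lambda\to\infty$ and then $K\to\infty$ gives
\begin{equation}
e^{2\lambda}\int_{\Lambda^n}n_\Lambda(\lambda-D)\longrightarrow
\sum_{k=2}^n\binom nk\ell^{2k-2}v_k\int_{\Lambda^{n-k+1}}e^{2D(x,\dots,x,x_{k+1},\dots,x_n)}. \label{fixedn}
\end{equation}
The limit is the same if $n_\Lambda$ is replaced by $\min(n_\Lambda,1)$.

To compute $v_k$, use complex coordinates and put $\xi_{j+2}=\xi_2z_j$. Integrating over $\xi_2$ leaves
\begin{equation}
v_k=\frac\pi{k-1}\int\prod_{j=1}^{k-2}d^2z_j\,|z_j(1-z_j)|^{-4/k}\prod_{j<l}|z_j-z_l|^{-4/k}. \label{vk}
\end{equation}
This is a complex Selberg integral, evaluated by Dotsenko and Fateev \cite{DF} and by Aomoto \cite{Aom}. With $g(s)=\Gamma(s)/\Gamma(1-s)$, their formula is
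\begin{equation}
\int\prod_{j=1}^rd^2z_j\,|z_j(1-z_j)|^{2\sigma-2}\prod_{j<l}|z_j-z_l|^{4\theta}
=\pi^rr!\prod_{j=1}^r\frac{g(\sigma+(j-1)\theta)^2\,g(j\theta)}{g(2\sigma+(r+j-2)\theta)\,g(\theta)}.
\end{equation}
For negative $\theta$ it holds when $\theta>-1/r$, $\sigma+(r-1)\theta>0$ and $2\sigma+(r-1)\theta<1$; see Ref.~\onlinecite{Ner}. Our values $r=k-2$, $\theta=-1/k$ and $\sigma=1-2/k$ meet these conditions.

Using $g(s)g(1-s)=1$ and $g(s)g(-s)=-1/s^2$, the $j$th factor reduces to $g(1/k)/[j\,g((j+1)/k)]^2$. Since $\prod_{j=1}^{k-1}g(j/k)=1$, the integral in (\ref{vk}) equals $\pi^{k-2}g(1/k)^k/(k-2)!$. Therefore
\begin{equation}
v_k=\frac{\pi^{k-1}g(1/k)^k}{(k-1)!},\qquad c_k\equiv\frac{\rho^k\ell^{2k-2}v_k}{k!},\qquad\sum_{k\ge2}c_k=\rho\,\Phi(\pi\rho\ell^2). \label{ck}
\end{equation}
This includes the obvious value $v_2=\pi$. As $g(1/k)^k\sim e^{-2\gamma}k^k$, the function $\Phi$ is entire.

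\section{The Infinite Plane}\label{sec:inf}

To finish the proof of (B) we must pass from a fixed square to $V\to\infty$. A fixed error in an eigenvalue would change the prefactor, so the coupling between different regions has to be made arbitrarily small.

For the lower bound, tile the plane with unit squares and fix $\epsilon>0$ and an integer $n_0$. Mark a square if it contains at most $n_0$ points and its own matrix has an eigenvalue above $\lambda+\epsilon$. The marks are independent. By (\ref{fixedn}) with $D=0$, their probability is asymptotic to $c(n_0)e^{-2\lambda-2\epsilon}$, where $c(n_0)\to\sum c_k$ as $n_0\to\infty$.

Keep only the points in marked squares that have no other marked square within a distance $r_0$. For $r_0$ large, depending only on $n_0$ and $\epsilon$, the entries joining different kept squares have absolute row sums below $\epsilon$. Each kept square then supplies an eigenvalue above $\lambda$. The probability that a marked square is kept tends to one as $\lambda\to\infty$. Letting $n_0\to\infty$ and $\epsilon\to0$ afterwards, we get
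\begin{equation}
\liminf_{\lambda\to\infty}e^{2\lambda}\cN\ge\sum_kc_k. \label{low}
\end{equation}

For the upper bound, sharp boundaries would cut through clusters, so we use the standard smooth (IMS) localization \cite{CFKS}. Let $b$ be large. Take squares $\Lambda_\alpha$ of side $b^2+b$, centered on a square lattice of spacing $b^2$. Choose real functions $\chi_\alpha$ supported in them, with $\sum\chi_\alpha^2=1$ and $\sum|\nabla\chi_\alpha|^2\le C/b^2$. Products of sines and cosines across the overlaps will do. Since $1-\sum\chi_\alpha(x)\chi_\alpha(y)=\frac12\sum[\chi_\alpha(x)-\chi_\alpha(y)]^2$, we have
\[
|G(x-y)|\,\Big|1-\sum_\alpha\chi_\alpha(x)\chi_\alpha(y)\Big|\le\eta(x-y),\qquad\eta(x)\equiv\frac{C_1}{b^2(1+|x|)^3},
\]
with $C_1$ independent of $b$. The logarithmic singularity has disappeared from the error. For any vector $\phi$ supported on the points in the volume $V$,
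\begin{equation}
(\phi,A\phi)\le\sum_\alpha\big(\chi_\alpha\phi,(A+D_\alpha)\chi_\alpha\phi\big),\qquad D_\alpha=\sup_{x\in\Lambda_\alpha}\sum_{y\in X}\eta(x-y).
\end{equation}
For each square meeting the volume, require $\chi_\alpha\phi$ to be orthogonal to the eigenvectors counted by $n_{\Lambda_\alpha}(\lambda-D_\alpha)$. Then $(\phi,A\phi)\le\lambda(\phi,\phi)$. The min-max principle and translation invariance give
\begin{equation}
\cN\le b^{-4}\big\langle n_\Lambda(\lambda-D)\big\rangle,
\end{equation}
where $\Lambda$ and $D$ refer to any one square.

Condition on the points outside $\Lambda$, and on the number $n$ inside. Then $D$ is continuous in the inside points, so (\ref{fixedn}) applies. Moreover $D\le D_{\rm out}+n\eta(0)$, where $D_{\rm out}$ is computed from the outside points alone. By (\ref{key}), the left side of (\ref{fixedn}) is at most $nC^ne^{2D_{\rm out}+2n\eta(0)}$. This is summable against the Poisson weights $e^{-\rho|\Lambda|}\rho^n/n!$, and we will see in a moment that $\langle e^{2D}\rangle$ is finite. We may therefore use dominated convergence. Adding $k$ points raises $D$ by at most $k\eta(0)$, so
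\begin{equation}
\limsup_{\lambda\to\infty}e^{2\lambda}\cN\le\Big(1+\frac1b\Big)^2\big\langle e^{2D}\big\rangle\sum_kc_ke^{2k\eta(0)}. \label{up}
\end{equation}

Cover $\Lambda$ by $O(b^4)$ unit squares. On the one centered at $x_*$, the function $b^2\sum_y\eta(x-y)$ is at most $C_2\sum_y(1+|x_*-y|)^{-3}$. The exponential of this sum has the finite mean
\[
\exp\Big(\rho\int d^2y\,\big[e^{C_2(1+|y|)^{-3}}-1\big]\Big).
\]
Hence $\langle e^{b^2D}\rangle\le C_3b^4$, with $C_3$ independent of $b$. Jensen's inequality gives $\langle e^{2D}\rangle\le(C_3b^4)^{2/b^2}$, which tends to one. The right side of (\ref{up}) thus tends to $\sum c_k$ as $b\to\infty$. Together with (\ref{low}) and (\ref{ck}), this proves (B).

The two limits of the amplitude are instructive. At low density $\Phi(x)\simeq x/2$, and pairs dominate. At high density Stirling's formula gives
\[
\Phi(x)\sim e^{-2\gamma}\sqrt{\frac e{2\pi x}}\;e^{ex},
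\]
with the main contribution from $k\simeq ex$. If $E\to-\infty$ is taken first, the exponent of the tail is then $-4\pi|E|+e\pi\rho\ell^2$. Both constants are familiar from functionals of the type (\ref{action}). The number $4\pi$ is Moser's critical value of $\int|\nabla\varphi|^2$ for the boundedness of $\int e^{\varphi^2}$ \cite{Mos}, and $e\pi$ is the concentration level on the unit disk found by Carleson and Chang \cite{CC}. This suggests that the planar instanton describes the large $k$ terms of (\ref{res2}). We offer this only as an interpretation; nothing above depends on it.

\section{Three and More Dimensions}

For $d\ge3$ pairs dominate, and we adapt the deletion argument of Ref.~\onlinecite{KMN}. The function $|f|$ is radially decreasing, has integral $1/m^2$, and behaves as $|x|^{2-d}/[d(d-2)\omega_d]$ at the origin. The set $\{|f|>t\}$ therefore has volume
\[
\mathcal V(t)\sim\omega_d[d(d-2)\omega_dt]^{-d/(d-2)}\qquad(t\to\infty).
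\]

Take $t=|E|^{2/3}$, and link two points if $|f(x_i-x_j)|>t$. Delete each point that has two or more links. Such points have density at most $\rho^3\mathcal V(t)^2=o(\mathcal V(|E|))$. Delete also each point for which the sum of $|f|$ over the points not linked to it exceeds $|E|^{5/6}$. Since $e^s-1\le2s$ on $[0,1]$, the exponential Chebyshev inequality bounds their density by $\rho\exp(-|E|^{1/6}+2\rho/m^2t)$. By interlacing, the deletions change $\cN$ by $o(\mathcal V(|E|))$.

The remaining links are disjoint. Up to a matrix of norm at most $|E|^{5/6}$, what is left of $H$ is a direct sum of zeros and of $2\times2$ blocks with eigenvalues $\pm|f(x_i-x_j)|$. Before the deletions, pairs with $|f|>|E|\pm|E|^{5/6}$ have density $\frac12\rho^2\mathcal V(|E|)(1+o(1))$. Given such a pair, the other points still form a Poisson process, so the pair survives with probability tending to one. Hence $\cN\sim\frac12\rho^2\mathcal V(|E|)$, which is (C).

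For $d=3$ this reads
\begin{equation}
\cN(E)\sim\frac{\rho^2}{96\pi^2|E|^3}.
\end{equation}
The instanton and the cluster estimate of Ref.~\onlinecite{ZA} both give a decay faster than any power. Once the cutoff is removed, neither describes the tail.

\section{Magnetic Field}

Zee and Affleck proposed two ways of adding a constant field $B>0$ in the plane. The first multiplies the hopping amplitude by the phase acquired along a straight line,
\begin{equation}
A_{jl}=G(x_j-x_l)\,e^{\frac i2B\,x_j\times x_l}. \label{mag}
\end{equation}
Formula (\ref{res2}) holds for (\ref{mag}) without change, for three reasons. First, the estimate (\ref{gain}) and the error bounds of Sec.~\ref{sec:inf} involve only $|A_{jl}|$. Second, translating all the points conjugates $A$ by a diagonal unitary matrix, so the spectra of the squares are still identically distributed. Third, in deriving (\ref{fixedn}) we may use this freedom to put one cluster point at the origin. The phases within the cluster are then $1+O(\varepsilon^2)$, and they alter its entries by $O(\varepsilon^2|\log\varepsilon|)\to0$. In this model the leading tail, prefactor included, is independent of the field.

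The second proposal takes $-f$ to be the Green's function of $(-i\nabla-\vec{\mathcal A})^2+m^2$, with $\vec{\mathcal A}$ the vector potential. We again subtract the diagonal. In the symmetric gauge, the Landau heat kernel shows that this model also has the form (\ref{mag}), up to an immaterial complex conjugation, with
\begin{equation}
G(x)=\int_0^\infty dt\,\frac{B\,e^{-m^2t-\frac14B|x|^2\coth Bt}}{2\sinh Bt}
=\tfrac12\Gamma(a)\,e^{-B|x|^2/4}\,U\big(a,1,\tfrac12B|x|^2\big),\qquad a=\frac12+\frac{m^2}{2B}.
\end{equation}
Here $U$ is the confluent hypergeometric function, and the second form follows from the substitution $s=1/(e^{2Bt}-1)$. This $G$ decays like a Gaussian. As $z\to0$ one has $\Gamma(a)U(a,1,z)=-\log z-\Gamma'(a)/\Gamma(a)-2\gamma+o(1)$, so (\ref{G}) holds with $\ell$ replaced by a length $\ell_B$. We conclude that
\begin{equation}
\cN(E)\sim\rho\,\Phi(\pi\rho\ell_B^2)\,e^{-4\pi|E|},\qquad
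\ell_B^2=\frac2B\exp\Big[-2\gamma-\frac{\Gamma'(a)}{\Gamma(a)}\Big].
\end{equation}
The field leaves the exponent alone and enters the amplitude only through $\ell_B$. As $B\to0$ this length tends to $2e^{-\gamma}/m$, in agreement with (B). For strong fields $\ell_B^2\sim8e^{-\gamma}/B$, pairs dominate, and the amplitude falls off as $4\pi e^{-\gamma}\rho^2/B$.

\end{document}
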